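\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ccm}{\mathrm{CCM}}
\newcommand{\ccma}{\mathrm{CCMA}}
\newcommand{\acfa}{\mathrm{ACFA}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Cb}{Cb}
\newcommand{\cb}{\overline{\Cb}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
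\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\title[Canonical bases and the Zilber dichotomy in CCMA]{Canonical bases and the Zilber dichotomy in CCMA beyond finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the theory $\ccma$ of compact complex manifolds with a generic automorphism, Bays, Hils and Moosa established the canonical base property and the Zilber dichotomy for finite-dimensional types. Here the types with the canonical base property are determined exactly: they are those all of whose extensions are orthogonal to the generic type of the difference field. They include all types of finite $\SU$-rank. For an arbitrary type, one-basedness, stability, and full orthogonality to the fixed field are shown to be equivalent. In particular, every minimal type is either almost internal to the fixed field or is one-based, stable and stably embedded, which answers a question of those authors. Finally, the infinite-dimensional minimal types are classified, and a nontrivial one is constructed.
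\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
The central structure theorem for difference-closed fields of characteristic zero is the dichotomy of Chatzidakis and Hrushovski~\cite{CH}: a minimal type in $\acfa$ is either nonorthogonal to the fixed field, or it is one-based, stable and stably embedded. Pillay and Ziegler~\cite{PZ} later derived the one-basedness in this statement from the \emph{canonical base property} (CBP), which they proved for all types of finite rank.

When algebraic varieties are replaced by compact complex manifolds, the role of $\acfa$ is taken by $\ccma$, the theory $\ccm$ of compact complex manifolds with a generic automorphism $\sigma$ adjoined. It was shown to exist in~\cite{BGH} and was studied by Bays, Hils and Moosa in~\cite{BHM}. A model of $\ccma$ contains a difference-closed field $(K,\sigma)$, whose fixed field we denote by $F$. The main theorem of that paper, \cite[Theorem~6.4]{BHM}, is the CBP for \emph{finite-dimensional} types, those of tuples $c$ for which the loci of $(c,\sigma c,\dots,\sigma^nc)$ have bounded dimension. It implies that a finite-dimensional minimal type is one-based or almost $F$-internal \cite[Corollary~6.5]{BHM}.

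In $\acfa$ finite dimension and finite $\SU$-rank are the same thing. In $\ccma$ even a minimal type can have infinite dimension \cite[Example~6.7]{BHM}, and the jet space method used there does not reach such types. Whether the dichotomy holds for them is left open in~\cite{BHM}. Our first result removes the restriction.
\begin{itemize}
\item[]
\emph{A type in $\ccma$ has the CBP if and only if all its extensions are orthogonal to the generic type of $(K,\sigma)$. In particular, every type of finite $\SU$-rank has the CBP.} (Theorem~\ref{cbp})
\end{itemize}
The criterion is also met by many types of infinite rank. The conclusion comes in the strong form found by Chatzidakis~\cite{Ch12}: the canonical base is almost $F$-internal already over the intersection of its algebraic closure with that of a realisation. We do not construct new jet spaces, nor do we use \cite[Theorem~6.4]{BHM}. Instead we show that, after a base change, every canonical base in $\ccma$ is a canonical base in $\acfa$ (Proposition~\ref{algebraise}).

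This is enough to answer the question. But the theorem of Chatzidakis and Hrushovski also asserts stability, which is not among the conclusions of the CBP. We prove this too, with no hypothesis on rank or dimension.
\begin{itemize}
\item[]
\emph{For any type in $\ccma$, being one-based, being stable and stably embedded, and being fully orthogonal to $F$ are equivalent.} (Theorem~\ref{equiv})
\end{itemize}
For minimal types this says that
\begin{itemize}
\item[]
\emph{every minimal type in $\ccma$ is either almost $F$-internal, or is one-based, stable and stably embedded.} (Corollary~\ref{zd})
\end{itemize}
The stability assertion appears to be new even in finite dimension. In~\cite{BHM} it is available for particular sorts, such as simple nonalgebraic tori, where the induced structure is computed using the purity of the branch locus. We borrow that tool to prove a general splitting theorem for finite covers in $\ccm$ (Proposition~\ref{split}). The idea that stationarity is controlled by ramification goes back to \cite[\S4]{CH}.

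Lastly we identify the minimal types to which the earlier dichotomy did not apply.
\begin{itemize}
\item[]
\emph{An infinite-dimensional minimal type comes either from a trivial minimal type of $\ccm$, or from a locally modular strongly minimal group of $\ccm$ that is orthogonal to all its transforms under $\sigma$. Both cases occur.} (Theorem~\ref{classify} and Example~\ref{twistor})
\end{itemize}
The closest precedent for this is the work of Li and Scanlon~\cite{LS} on differentially closed fields with an automorphism. They show that trivial minimal types stay minimal, and they obtain a corresponding alternative for Manin kernels.

\bigskip
\section{$\ccma$ and its difference field}

\noindent
This section sets up notation and collects the results we quote.

Let $\A$ be the structure whose sorts are the reduced and irreducible compact complex spaces, in the language $L$ with a predicate for each analytic subset of each finite product of sorts. Its theory $\ccm$ eliminates quantifiers and imaginaries, and each sort has finite Morley rank. The universal domain will be a large saturated $(\A',\sigma)\models\ccma$, and a \emph{model} is a small elementary substructure of it. Tuples are finite unless we say otherwise. We write $K$ for the interpretation in $\A'$ of the complex field and $F$ for the fixed field of $\sigma$ in $K$. In $\ccm$, the structure induced on $K$ is that of an algebraically closed field with constants for $\CC$.

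The symbols $\tp,\acl,\dcl,\Cb,\ind$ refer to $\ccm$, and $\tp_\sigma,\acl_\sigma,\ind^\sigma,\SU$ refer to $\ccma$. Internality and orthogonality to the projective line $\PP$ are always meant in $\ccm$. We use the nonstandard Zariski topology of \cite[\S2]{Moo}, and $\dim(a/B)$ is the complex dimension of the locus $\loc(a/B)$. This dimension is additive and witnesses forking in $\ccm$. A \emph{general} point of a complex space is one outside some proper analytic subset.

Call a set $B$ \emph{$\sigma$-closed} if $B=\acl_\sigma(B)$. Of the following properties, (1)--(3) come from~\cite{CP}, (4) is in \cite[\S2]{BHM}, and (5) is \cite[Theorem~4.1]{BHM}.
\begin{itemize}
\item[(1)] $\acl_\sigma(B)=\acl\big(\bigcup_{n\in\ZZ}\sigma^nB\big)$.
\item[(2)] $\tp_\sigma(a/B)=\tp_\sigma(a'/B)$ exactly when some isomorphism $\acl_\sigma(Ba)\to\acl_\sigma(Ba')$ over $B$ commutes with $\sigma$ and sends $a$ to $a'$.
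\item[(3)] $\ccma$ is supersimple, and $C\ind^\sigma_EB$ is equivalent to the $\ccm$-independence of $\acl_\sigma(EC)$ and $\acl_\sigma(EB)$ over $\acl_\sigma(E)$.
\item[(4)] Every imaginary of $\ccma$ is interalgebraic with a real tuple.
\item[(5)] $K$ is stably embedded in $\ccma$, and its induced structure is that of the difference field $(K,\sigma)\models\acfa$ with constants for $\CC$.
\end{itemize}
By (4), nothing is lost by considering only types of real tuples over $\sigma$-closed sets.

\begin{lemma}\label{field}
Let $B=\acl(B)$, let $k=K\cap B$, and let $x$ be a possibly infinite tuple from $K$.
\begin{itemize}
\item[(i)] $x\ind_kB$ and $K\cap\acl(Bx)=k(x)^{\alg}$.
\item[(ii)] If $B$ is $\sigma$-closed then $\tp_\sigma(x/B)$ is determined by the $\acfa$-type of $x$ over $k$.
\item[(iii)] If $B$ is a model and $\tp(c/B)$ is almost $\PP$-internal, then $\acl(Bc)=\acl(By)$ for some finite tuple $y$ from $K$.
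\end{itemize}
\end{lemma}

\begin{proof}
The canonical base over $B$ of a finite tuple from $K$ is the field of definition of an affine variety, so it lies in $k$. This gives the first part of (i). The second follows by applying the first to $(x,y)$ with $y\in K\cap\acl(Bx)$. For (ii), by (5) and elimination of imaginaries in $\acfa$, a $B$-definable subset of $K^n$ has a canonical parameter in $K$, and hence in $k$.

For (iii), we have $c\in\acl(by')$ for some $b\ind_Bc$ and some $y'$ from $K$. Since $\tp(b/Bc)$ is finitely satisfiable in $B$, we get $c\in\acl(By'')$ for some $y''$ from $K$. By (i) there is a finite $y$ from $K\cap\acl(Bc)$ with $y''\ind_yBc$. Then $c\in\acl(By)$.
\end{proof}

So types, independence and $\SU$-rank of tuples from $K$ over a $\sigma$-closed set $B$ can be computed in $\acfa$ over $K\cap B$. There, transformally algebraic tuples have finite $\SU$-rank, while the transformally transcendental elements realise a single type, the \emph{generic type}, of $\SU$-rank $\omega$.

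In either theory, a type over $A$ is \emph{fully orthogonal} to a $0$-definable set $D$ if each of its realisations is independent from each tuple from $D$ over every $B\supseteq A$. This passes to extensions and to tuples algebraic over a realisation. By transitivity, if it holds for the types of $a$ and of $a'$ then it holds for the type of $(a,a')$.

A type $p$ over $A$ is \emph{stable} if there is a cardinal $\kappa$ such that $p$ has at most $|B|^\kappa$ complete extensions to each infinite $B\supseteq A$. This is the same as the set of realisations of $p$ being stable and stably embedded; see the appendix of~\cite{CH}. We need two consequences of the definition.
\begin{itemize}
\item[(S1)] Given $B\supseteq A$, a type over $A$ is stable if and only if all its extensions to $B$ are stable.
\item[(S2)] If $\tp_\sigma(a/A)$ and $\tp_\sigma(c/\acl_\sigma(Aa))$ are stable then so is $\tp_\sigma(c/A)$.
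\end{itemize}
For (S2), choose realisations $a_j$ of the extensions of $\tp_\sigma(a/A)$ to $B$. Each extension of $\tp_\sigma(ac/A)$ to $B$ is realised by some $(a_j,c')$, where $\tp_\sigma(c'/\acl_\sigma(Aa_j))$ is one of boundedly many conjugates of $\tp_\sigma(c/\acl_\sigma(Aa))$. Now count.

We use three theorems about $\ccm$.

\begin{fact}\label{ccmfacts}
\mbox{}
\begin{itemize}
\item[(a)] If $B=\acl(B)$ and $e=\Cb(a/B)$, then $\tp\big(e/\acl(a)\cap\acl(e)\big)$ is almost $\PP$-internal.
\item[(b)] A stationary type of dimension one is $\PP$-internal.
\item[(c)] If $M$ is an $|L|^+$-saturated model and $c\notin M$, then there is $a\in\acl(Mc)$ such that $\tp(a/M)$ is minimal and one of the following holds: $a\in K$; $\tp(a/M)$ is trivial; or $\tp(a/M)$ is the generic type of a locally modular strongly minimal group over $M$. In the last two cases $\tp(a/M)$ is fully orthogonal to $\PP$.
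\end{itemize}
\end{fact}

The CBP for $\ccm$ is Pillay's translation~\cite{Pil02} of a theorem of Campana and Fujiki. Part (a) is its strengthening by Chatzidakis~\cite{Ch12}; see \cite[\S2 and Theorem~3.1]{MP}. Part (b) is Moosa's nonstandard Riemann existence theorem~\cite{Moo}. Part (c) is the trichotomy for minimal types in $\ccm$ (see \cite[\S2]{MP}), together with the general theory of finite rank types over saturated models~\cite{Pil96}.

We also use two theorems about $\acfa$ in characteristic zero. Difference fields are always inversive.

\begin{fact}\label{acfafacts}
\mbox{}
\begin{itemize}
\item[(a)] Let $k_1,k_2$ be algebraically closed difference subfields of $K$ of finite transcendence degree over $k=k_1\cap k_2$. Suppose that $k_2$ is the only algebraically closed field between $k$ and $k_2$ over which $k_1$ is independent from $k_2$. Then the $\acfa$-type over $k$ of any tuple from $k_2$ is almost $F$-internal.
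\item[(b)] In $\acfa$, a type of finite $\SU$-rank that is fully orthogonal to $F$ is stable.
\end{itemize}
\end{fact}

Part (a) is \cite[Theorem~1.2]{PZ}, strengthened by \cite[Theorem~2.1]{Ch12}. Part (b) is the main theorem of \cite[\S4]{CH} for minimal types (see also \cite[2.9]{Ch23}), and it extends to finite rank by (S2) and the semi-minimal analysis of \cite[\S5]{CH}.

\bigskip
\section{The canonical base property}

\noindent
For $\sigma$-closed sets $B$ and $C$ put
$$\cb(C/B):=\acl\Big(\bigcup\{\Cb(a/B):a\text{ a finite tuple from }C\}\Big).$$
This is the smallest $\acl$-closed $B_0\subseteq B$ with $C\ind_{B_0}B$. It contains $B\cap C$, and it is $\sigma$-closed because $\sigma$ is an automorphism of $\A'$ preserving $B$ and $C$.

Suppose $C=\acl_\sigma(Ac)$ with $A\subseteq B$. By (3), $\cb(C/B)$ is then the smallest $\sigma$-closed set between $A$ and $B$ over which $\tp_\sigma(c/B)$ does not fork. By (4) it is therefore interalgebraic over $A$ with the canonical base of $c$ over $B$ in the sense of the simple theory $\ccma$. By supersimplicity it has the form $\acl_\sigma(Ab)$ for a finite tuple $b$. When we speak of its rank, dimension or internality over a set containing $A$, we mean that of $b$.

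We begin by showing that all canonical bases come from the difference field.

\begin{proposition}\label{algebraise}
Let $A\subseteq B$ be $\sigma$-closed and let $c$ be any tuple. Set
$$C=\acl_\sigma(Ac),\quad E=B\cap C,\quad B_0=\cb(C/B),\quad C_0=\cb(B/C).$$
Let $M\supseteq E$ be a model with $M\ind^\sigma_EBC$, and set
$$k=K\cap M,\quad k_1=K\cap\acl(MC_0),\quad k_2=K\cap\acl(MB_0).$$
\begin{itemize}
\item[(i)] There are finite tuples $x,y$ from $K$ with $\acl(MC_0)=\acl_\sigma(Mx)$ and $\acl(MB_0)=\acl_\sigma(My)$.
\item[(ii)] $k_1\cap k_2=k$.
\item[(iii)] If $k\subseteq k'\subseteq k_2$ is algebraically closed and $k_1\ind_{k'}k_2$, then $k'=k_2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $a$ be a finite tuple from $C$ and let $e=\Cb(a/B)$. Since $\acl(a)\cap\acl(e)\subseteq E$, Fact~\ref{ccmfacts}(a) shows that $\tp(e/E)$ is almost $\PP$-internal. Hence every finite tuple from $B_0$ has almost $\PP$-internal type over $E$, and so over $M$. By symmetry the same is true of $C_0$.

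We know that $B_0=\acl_\sigma(Eb_0)$ for a finite $b_0$. By supersimplicity there is also a finite $c_0$ from $C_0$ with $c\ind^\sigma_{Ec_0}C_0$. As $C_0\subseteq\acl_\sigma(Ec)$, this forces $C_0=\acl_\sigma(Ec_0)$. Apply Lemma~\ref{field}(iii) to $c_0$ and $b_0$.

(ii) Let $d\in k_1\cap k_2$. From $M\ind_EBC$ we get $Md\ind_BBC$ and $Md\ind_CBC$. So the canonical base of $Md$ over $\acl(BC)$ lies in $B\cap C=E$. Thus $d\ind_MBC$, and so $d\in M$.

(iii) We first check that $B_1:=\cb(C_0/B_0)$ equals $B_0$. From $C\ind_{C_0}B$ we get $C\ind_{C_0B_1}B_0$, which with $C_0\ind_{B_1}B_0$ gives $C\ind_{B_1}B_0$. Hence $C\ind_{B_1}B$, and $B_1=B_0$ by minimality. Since $C_0\ind_{B_0}M$, it follows that
\begin{equation}\label{samecb}
\cb\big(C_0/\acl(MB_0)\big)=B_0.
\end{equation}
By Lemma~\ref{field}(i) we have $k_1k_2\ind_kM$, so the hypothesis on $k'$ gives $k_1\ind_{k'}Mk_2$. By (i) this implies $C_0\ind_{Mk'}MB_0$. Now \eqref{samecb} yields $B_0\subseteq\acl(Mk')$, and therefore $k_2\subseteq K\cap\acl(Mk')=k'$.
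\end{proof}

To apply the theorem of Pillay and Ziegler, it is thus only $k_1$ that has to be finite-dimensional. This suggests the following condition.

\begin{definition}
Let $A$ be $\sigma$-closed. The type $\tp_\sigma(c/A)$ is \emph{$K$-finite} if, for every $\sigma$-closed $B\supseteq A$, each element of $K\cap\acl_\sigma(Bc)$ is transformally algebraic over $K\cap B$.
\end{definition}

By Lemma~\ref{field}, an element of $K$ generic over $B$ forks with $c$ over $B$ exactly when it is transformally algebraic over $K\cap\acl_\sigma(Bc)$. So a type is $K$-finite if and only if all its extensions are orthogonal to the generic type of $(K,\sigma)$.

\begin{lemma}\label{kfinite}
Types of finite $\SU$-rank are $K$-finite, and so are types that are fully orthogonal to $F$.
\end{lemma}

\begin{proof}
Suppose $x\in K\cap\acl_\sigma(Bc)$ is transformally transcendental over $k=K\cap B$. Then $\SU(c/A)\geq\SU(x/B)=\omega$. Next choose $f\in F$ outside $\acl_\sigma(Bc)$. The elements $f$ and $\sigma^i(x)$, for $i\in\ZZ$, are algebraically independent over $k$. Hence so are $f$ and the $\sigma^i(x-f)$. Therefore $B'=\acl_\sigma(B,x-f)$ does not contain $f$, whereas $\acl_\sigma(B'c)$ does. So $c$ forks with $f$ over $B'$.
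\end{proof}

\begin{theorem}[CBP in $\ccma$]\label{cbp}
Let $A$ be $\sigma$-closed, let $c$ be any tuple, and let $C=\acl_\sigma(Ac)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\tp_\sigma(c/A)$ is $K$-finite.
\item[(ii)] For every $\sigma$-closed $B\supseteq A$, the set $\cb(C/B)$ is finite-dimensional and almost $F$-internal over $B\cap C$.
\item[(iii)] $\tp_\sigma(c/A)$ has the CBP: for every $\sigma$-closed $B\supseteq A$, the set $\cb(C/B)$ is almost $F$-internal over $C$.
\item[(iv)] For every $\sigma$-closed $B\supseteq A$, the set $\cb(C/B)$ has finite $\SU$-rank over $C$.
\end{itemize}
In particular, these all hold when $\SU(c/A)$ is finite.
\end{theorem}

\begin{proof}
Assume (i). Given $B$, choose $M$ as in Proposition~\ref{algebraise} and keep the notation of that statement. The tuple $x$ lies in $K\cap\acl_\sigma(Mc)$, so it is transformally algebraic over $k$. By Lemma~\ref{field}(i), $k_1$ is the algebraic closure of the difference field generated by $x$ over $k$. Hence $k_1$ has a finite transcendence basis $x'$ over $k$. By Proposition~\ref{algebraise}(iii), $k_2$ is algebraic over $k$ together with the field of definition of $\loc(x'/k_2)$, so it too has finite transcendence degree over $k$. Since $B_0\ind_EM$, it follows that $B_0$ is finite-dimensional over $E$.

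Fact~\ref{acfafacts}(a) now applies. It gives a difference field $k\subseteq\ell\subseteq K$, independent from $k_2$ over $k$, with $y\in\acl_\sigma(\ell F)$. Lemma~\ref{field}(i) gives $y\ind^\sigma_M\ell$, and so $B_0\ind^\sigma_EM\ell$ by transitivity. As $B_0\subseteq\acl_\sigma(M\ell F)$, we have proved (ii).

Almost internality is preserved under extension of the base, and $F$ has $\SU$-rank one. So (ii) implies (iii), and (iii) implies (iv).

Finally suppose that (i) fails. Take a $\sigma$-closed $B\supseteq A$ such that $D=\acl_\sigma(Bc)$ contains some $x\in K$ that is transformally transcendental over $k=K\cap B$. Choose $u\in K$ transformally transcendental over $K\cap D$, and put
$$v=\sigma(x)-ux,\qquad B'=\acl_\sigma(Buv).$$
For each $n>0$, the $4n+1$ elements $x,\sigma^iu,\sigma^iv$ with $-n\leq i<n$ generate the same field over $k$ as the $4n+1$ algebraically independent elements $\sigma^jx,\sigma^iu$ with $-n\leq j\leq n$ and $-n\leq i<n$. So they are algebraically independent, and $x\notin B'$. The locus of $(x,\sigma x)$ over $B'$ is therefore the line $Y=uX+v$.

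Let $B_0'=\cb(C/B')$. As $D=\acl(BC)$ and $B\subseteq B'$, we have $D\ind_{BB_0'}B'$. Hence the line is defined over $\acl(BB_0')$, so that $u\in\acl(BB_0')$. But $\SU(u/D)=\omega$. Thus $B_0'$ has infinite rank over $D$, and so over $C$, and (iv) fails.
\end{proof}

\begin{remark}
$K$-finiteness is strictly weaker than having finite rank. If $T$ is a strongly minimal complex torus of dimension at least two, then all types in $T(\A')$ are fully orthogonal to $K$, and so are $K$-finite. The generic ones have infinite $\SU$-rank, because each $\ker(\sigma-1)^n$ has infinite index in the next. Also, it is immediate from the definition that $\tp_\sigma(ab/A)$ is $K$-finite whenever $\tp_\sigma(a/A)$ and $\tp_\sigma(b/\acl_\sigma(Aa))$ are.
\end{remark}

\bigskip
\section{Finite covers and stationarity}

\noindent
A type $\tp_\sigma(c/M)$ can have several nonforking extensions to $B$ because $\acl_\sigma(Bc)$ can be larger than $\dcl(\acl_\sigma(Mc),B)$. We show that this does not happen when $M$ is a model and $\tp(c/M)$ is fully orthogonal to $\PP$. Until Corollary~\ref{stationary} the automorphism plays no role. The first point is that a type orthogonal to $\PP$ carries no moving family of divisors.

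\begin{lemma}\label{nodivisor}
If $\tp(a/s)$ is stationary and orthogonal to $\PP$, then there is no $b$ with $\dim(a/sb)=\dim(a/s)-1$.
\end{lemma}

\begin{proof}
Suppose there is such a $b$. For any $e\in\acl(sa)\cap\acl(sb)$,
$$\dim(e/s)=\dim(a/s)-\dim(a/se)\leq\dim(a/s)-\dim(a/sb)=1.$$
By Fact~\ref{ccmfacts}(b), $\tp(e/\acl(s))$ is $\PP$-internal. So $a\ind_se$, and hence $e\in\acl(s)$. Thus $\acl(sa)\cap\acl(sb)=\acl(s)$. By Fact~\ref{ccmfacts}(a), $e'=\Cb(sa/\acl(sb))$ then has almost $\PP$-internal type over $\acl(s)$. So $a\ind_se'$, whence $a\ind_sb$, a contradiction.
\end{proof}

\begin{proposition}\label{split}
Let $M$ be a model, suppose $\tp(a/M)$ is orthogonal to $\PP$, and let $b\ind_Ma$. Then
$$\acl(Mab)=\dcl\big(\acl(Ma),\acl(Mb)\big).$$
\end{proposition}

\begin{proof}
Let $z\in\acl(Mab)$. Choose a finite $s$ from $M$ such that $z\in\acl(sab)$ and $\Cb(ab/M)\subseteq\dcl(s)$. Adjoin $s$ to both $a$ and $b$, and then adjoin $a$ and $b$ to $z$. Now $\tp(a/s)$ and $\tp(b/s)$ are stationary, the first is orthogonal to $\PP$, and $a\ind_sb$. Let
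$$S=\loc(s),\quad X=\loc(a),\quad Y=\loc(b),\quad W=\loc(a,b),\quad Z=\loc(z),$$
with projections $f:X\to S$, $g:Y\to S$ and $\pi:Z\to W$. The map $\pi$ is generically finite. Passing to its Stein factorisation and then normalising replaces $z$ by something interdefinable with it. So we may assume that $Z$ is normal and $\pi$ is finite.

By stationarity the general fibres of $f$ and $g$ are irreducible \cite[Lemmas~2.7 and~2.11]{Moo}. Choose smooth nonempty Zariski open sets $S_1\subseteq S$, $X_1\subseteq X$ and $Y_1\subseteq Y$ such that the fibres of $f$ and $g$ over $S_1$ are irreducible, and $f$ and $g$ restrict to surjective submersions $X_1\to S_1$ and $Y_1\to S_1$. These restrictions have connected fibres. So $W_1=X_1\times_SY_1$ is a connected manifold, Zariski open in $X\times_SY$, of dimension
$$\dim X+\dim Y-\dim S=\dim W.$$
Since $(a,b)\in W_1(\A')$, the closure of $W_1$ is $W$.

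\begin{claim}\label{unram}
There are nonempty Zariski open sets $X^\circ\subseteq X_1$ and $Y^\circ\subseteq Y_1$ such that $\pi$ is an unramified covering over $X^\circ\times_SY^\circ$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{unram}]
Let $R$ be the image under $\pi$ of the support of $\Omega_{Z/W}$. It is a proper analytic subset of $W$, and $R\cap W_1$ is the branch locus of $\pi$ over $W_1$. For a finite surjective map from an irreducible normal space to a manifold, the branch locus is empty or of pure codimension one \cite[Theorem~VII.1.6]{SCV}. So every irreducible component $D$ of $R$ that meets $W_1$ has dimension $\dim W-1$.

Suppose such a $D$ projects onto both $X$ and $Y$. Then it has a generic point $(a,b_1)$ with $b_1$ generic in $Y$ and $g(b_1)=s$. Hence
$$\dim(a/sb_1)=\dim D-\dim Y=\dim(a/s)-1,$$
contrary to Lemma~\ref{nodivisor}. So for each of the finitely many $D$, one of the two projections is a proper analytic subset of $X$ or of $Y$. Remove these subsets from $X_1$ and $Y_1$.
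\end{proof}

For $y,y'\in Y^\circ$ with $g(y)=g(y')=t$, put $Z^\circ_y=\pi^{-1}(X^\circ_t\times\{y\})$ and
$$\Gamma(y,y')=\{(u,u')\in Z^2:\pi(u)=(x,y)\text{ and }\pi(u')=(x,y')\text{ for some }x\in X\}.$$
This is a closed set, and $\Gamma^\circ(y,y')=Z^\circ_y\times_{X^\circ_t}Z^\circ_{y'}$ is a Zariski open subset of it. These definitions make sense both in $\A$ and in $\A'$. Let $b'$ realise $\tp(b/M)$ with $b'\ind_Mz$. Then $b,b'\in Y^\circ(\A')$ and $g(b)=g(b')=s$.

\begin{claim}\label{isotrivial}
Some $\acl(bb')$-definable subset of $\Gamma^\circ(b,b')$ is the graph of a bijection $\theta:Z^\circ_b\to Z^\circ_{b'}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{isotrivial}]
Let $\Gamma_1,\dots,\Gamma_r$ be the irreducible components of $\Gamma(b,b')$. They are fibres of analytic families over a finite tuple $d$ from $\acl(bb')$, which we take to include $b$ and $b'$. We show that the trace on $\Gamma^\circ(b,b')$ of the union of some of the $\Gamma_i$ is the graph of a bijection $Z^\circ_b\to Z^\circ_{b'}$.

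Suppose not. This failure is a first-order property of $d$, as is the fact that the $\Gamma_i$ have union $\Gamma(b,b')$. By quantifier elimination both persist at a general point of $\loc(d)$ in $\A$. So does the irreducibility of the $\Gamma_i$, by the lemmas from~\cite{Moo} cited above. We obtain standard points $y,y'\in Y^\circ$ over some $t\in S$, and an expression of $\Gamma(y,y')$ as a finite union of irreducible analytic sets, no subunion of which meets $\Gamma^\circ(y,y')$ in the graph of a bijection $Z^\circ_y\to Z^\circ_{y'}$.

However, $\pi$ is a covering map over $X^\circ_t\times Y^\circ_t$, and $Y^\circ_t$ is a connected manifold. Lifting a path from $y$ to $y'$ gives an isomorphism $Z^\circ_y\to Z^\circ_{y'}$ of covering spaces of $X^\circ_t$. Its graph is open and closed in $\Gamma^\circ(y,y')$ for the euclidean topology. The trace on $\Gamma^\circ(y,y')$ of an irreducible analytic subset of $\Gamma(y,y')$ is Zariski open in that subset, and hence connected. So the graph is the union of those traces that it meets, a contradiction.
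\end{proof}

As $a$ is generic in $X$ we have $z\in Z^\circ_b$. Let $z'=\theta(z)$. Then $\pi(z')=(a,b')$, so $z'\in\acl(ab')$. Moreover $z\in\dcl(z'd)$, where $d\in\acl(bb')$. Thus $b'$ satisfies a formula of the form
$$\exists u\,\exists v\,\big(\alpha(u,a,w)\wedge\beta(v,b,w)\wedge z=h(u,v)\big)$$
in the variable $w$. Here $h$ is a $0$-definable partial function, and $\alpha$ and $\beta$ have finitely many solutions in their first variable for all values of the others. Since $b'\ind_Mabz$ and $M$ is a model, this formula has a solution in $M$. Hence $z\in\dcl\big(\acl(Ma),\acl(Mb)\big)$.
\end{proof}

\begin{corollary}\label{stationary}
Suppose $A$ is $\sigma$-closed and the $\ccm$-type $\tp(c/A)$ is fully orthogonal to $\PP$. Then every extension of $\tp_\sigma(c/A)$ to a model is stationary, and $\tp_\sigma(c/A)$ is stable.
\end{corollary}

\begin{proof}
Let $M\supseteq A$ be a model and put $C=\acl_\sigma(Mc)$. Each $\tp(\sigma^ic/A)$ is fully orthogonal to $\PP$, being the image of $\tp(c/A)$ under an automorphism of $\A'$. So the $\ccm$-type over $M$ of any finite tuple from $C$ is orthogonal to $\PP$.

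Let $B\supseteq M$ be $\sigma$-closed, and suppose that $c$ and $c'$ both realise nonforking extensions of $\tp_\sigma(c/M)$ to $B$. Put $C'=\acl_\sigma(Mc')$ and let $h:C\to C'$ be given by (2). By stationarity in $\ccm$, the map $h\cup\mathrm{id}_B$ is $L$-elementary. It extends uniquely to an isomorphism $\dcl(CB)\to\dcl(C'B)$, which commutes with $\sigma$ because it does so on $C\cup B$. By Proposition~\ref{split} these two sets are $\acl_\sigma(Bc)$ and $\acl_\sigma(Bc')$. So $\tp_\sigma(c/B)=\tp_\sigma(c'/B)$, which proves stationarity.

Let $\kappa=|A|+|L|$. An extension of $\tp_\sigma(c/A)$ to a model $N$ does not fork over some submodel $M\supseteq A$ of size $\kappa$, and it is determined by its restriction to $M$. So there are at most $|N|^\kappa$ such extensions.
\end{proof}

\bigskip
\section{The Zilber dichotomy}

\noindent
In our notation, a type $p$ over a $\sigma$-closed set $A$ is \emph{one-based} if $\cb(C/B)\subseteq C$ whenever $B\supseteq A$ is $\sigma$-closed and $C=\acl_\sigma(A\bar c)$ for a tuple $\bar c$ of realisations of $p$. As in any simple theory, this property passes to extensions of $p$ and to types of tuples algebraic over a realisation.

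\begin{theorem}\label{equiv}
Let $A$ be $\sigma$-closed and let $p=\tp_\sigma(c/A)$ be any type. The following are equivalent.
\begin{itemize}
\item[(i)] $p$ is fully orthogonal to $F$.
\item[(ii)] $p$ is one-based.
\item[(iii)] $p$ is stable; that is, its set of realisations is stable and stably embedded.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\bar c$, $C$ and $B$ be as in the definition, and put $E=B\cap C$ and $B_0=\cb(C/B)$. The type of $\bar c$ over $A$ is fully orthogonal to $F$. By Lemma~\ref{kfinite} and Theorem~\ref{cbp}, $B_0$ is almost $F$-internal over $E$. So $B_0\subseteq\acl_\sigma(Df)$ for some tuple $f$ from $F$ and some $D\supseteq E$ with $D\ind^\sigma_EB_0$. Moving $Df$ by an automorphism over $B_0$, we may assume that $D\ind^\sigma_EB_0C$. Full orthogonality gives $\bar c\ind^\sigma_Df$, and so $C\ind^\sigma_EB_0$ by transitivity. Hence $B_0=E\subseteq C$.

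\smallskip
(i)$\Rightarrow$(iii). We use induction on the ordinal $\SU(p)$, the algebraic case being clear. Extensions of $p$ satisfy (i) and have no greater rank. So by (S1) we may assume that $A=M$ is an $|L|^+$-saturated model and that $c\notin M$. Let $a\in\acl(Mc)\setminus M$ be given by Fact~\ref{ccmfacts}(c).

We claim that $\tp_\sigma(a/M)$ is stable. If $\tp(a/M)$ is fully orthogonal to $\PP$, this is Corollary~\ref{stationary}. Otherwise $a\in K$. By Lemma~\ref{kfinite}, $a$ is then transformally algebraic over $K\cap M$. By Lemma~\ref{field}, its $\acfa$-type over $K\cap M$ is fully orthogonal to $F$. That type is stable by Fact~\ref{acfafacts}(b), and so $\tp_\sigma(a/M)$ is stable by Lemma~\ref{field}(ii).

Now $\tp_\sigma(c/\acl_\sigma(Ma))$ is a forking extension of $p$, so it is stable by induction. By (S2), $p$ is stable.

\smallskip
It remains to show that (ii) and (iii) both fail when (i) does. Here we use the familiar arguments for pseudofinite fields. By transitivity, $c$ forks with a single element $f\in F$ over some $\sigma$-closed $B\supseteq A$. Thus $f\in\acl_\sigma(Bc)\setminus B$. One-basedness or stability of $p$ would pass to $q=\tp_\sigma(f/B)$, so it suffices to show that $q$ has neither property.

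Let $f_1,f_2,f_3$ be independent realisations of $q$ and put $w=f_3f_1+f_2$. The locus of $(f_1,f_2)$ over $\acl_\sigma(Bf_3w)$ is the line $f_3X+Y=w$. Its field of definition contains $f_3$, which is not in $\acl_\sigma(Bf_1f_2)$. So $q$ is not one-based.

Next let $k=K\cap B$, let $\lambda\geq|B|$, and choose distinct $e_i\in F\setminus k$, for $i<\lambda$, such that $f$ is transcendental over $\ell=k(e_i:i<\lambda)^{\alg}$. Since $e_i\notin k$, the place $f=-e_i$ of $\ell(f)$ is unramified in the compositum $\ell\cdot k(f)^{\alg}$. So the elements $f+e_i$ are multiplicatively independent modulo squares in this compositum. We can therefore extend $\sigma$ from the compositum so that it acts on the $\sqrt{f+e_i}$ by any prescribed signs. Embed the resulting difference field in $K$ over $\ell$. The image $f'$ of $f$ has the same $\acfa$-type over $k$ as $f$, and so realises $q$. The set of $i$ for which $f'+e_i$ is a square in $F$ can be prescribed at will. So $q$ has $2^\lambda$ extensions to a set of size $\lambda$, for all large $\lambda$, and is not stable.
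\end{proof}

\begin{corollary}[Zilber dichotomy in $\ccma$]\label{zd}
Let $p$ be a type of $\SU$-rank one over a $\sigma$-closed set. Then either $p$ is almost $F$-internal, or $p$ is one-based, stable and stably embedded.
\end{corollary}

\begin{proof}
Write $p=\tp_\sigma(c/A)$. If the second alternative fails then, by Theorem~\ref{equiv}, $c$ forks with a tuple $f$ from $F$ over some $\sigma$-closed $B\supseteq A$. As $\SU(p)=1$, this means that $c\ind^\sigma_AB$ and $c\in\acl_\sigma(Bf)$.
\end{proof}

\bigskip
\section{Infinite-dimensional minimal types}

\noindent
The nontrivial one-based minimal types of finite dimension that are orthogonal to the projective line are described in \cite[\S7]{BHM}. We now treat infinite dimension. Minimality and finite-dimensionality are invariant under nonforking extension and interalgebraicity, so we work over an $|L|^+$-saturated model $M$.

We need a standard property of trivial types in stable theories.

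\begin{lemma}\label{trivial}
Let $a_1,\dots,a_m$ realise trivial minimal $\ccm$-types over $M$.
\begin{itemize}
\item[(i)] If $a_1\in\acl(Ma_2\dots a_m)$ then $a_1\in\acl(Ma_j)$ for some $j>1$.
\item[(ii)] If the $a_i$ are pairwise independent over $M$ and lie outside a model $N\supseteq M$, then they are independent over $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Nonorthogonal minimal types over $M$ have interalgebraic realisations. Treating each nonorthogonality class separately, we may therefore assume that all the $a_i$ have the same type over $M$. Then (i) is the definition of triviality. For (ii), let $\bar a=(a_1,\dots,a_m)$ and let $I$ be a Morley sequence in $\tp(\bar a/N)$ that is independent from $\bar a$ over $N$. As $\Cb(\bar a/N)\subseteq\dcl(I)$, a dependence among the $a_i$ over $N$ gives one over $MI$. By (i), some $a_i$ is then algebraic over $M$ together with either one other $a_j$ or one coordinate of a term of $I$. Both are impossible.
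\end{proof}

\begin{theorem}\label{classify}
A type $p=\tp_\sigma(c/M)$ is minimal and infinite-dimensional if and only if $\acl_\sigma(Mc)=\acl_\sigma(Ma)$ for some $a$ satisfying one of the following.
\begin{itemize}
\item[(a)] $\tp(a/M)$ is a trivial minimal type of $\ccm$, and $\sigma^na\notin\acl(Ma)$ for all $n>0$.
\item[(b)] $\tp(a/M)$ is the generic type of a locally modular strongly minimal group $G$, definable in $\ccm$ over $M$, that is orthogonal to $\sigma^n(G)$ for all $n>0$.
\end{itemize}
In case \textup{(a)}, $p$ is trivial. In case \textup{(b)}, $G$ is strongly minimal in $\ccma$ and $p$ is nontrivial.
\end{theorem}

\begin{proof}
Suppose $p$ is minimal and infinite-dimensional, and take $a\in\acl(Mc)$ as in Fact~\ref{ccmfacts}(c). By minimality, $\acl_\sigma(Ma)=\acl_\sigma(Mc)$. The $\sigma^ia$ are independent over $M$ in $\ccm$: otherwise one of them would be algebraic over $M$ and finitely many of its predecessors, and $p$ would be finite-dimensional. In particular $a\notin K$, since a transformally transcendental element has $\SU$-rank $\omega$. If $\tp(a/M)$ is trivial then (a) holds.

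So assume that $a$ is generic in a locally modular strongly minimal group $G$, and suppose that $G$ is nonorthogonal to $G'=\sigma^n(G)$ for some $n>0$. By the theory of one-based groups~\cite{HP}, there is an $M$-definable subgroup $H\leq G\times G'$ that projects onto both factors with finite kernels. Let $d$ be the image of $(a,\sigma^na)$ in the rank one group $(G\times G')/H$. Then $a$ and $\sigma^na$ are interalgebraic over $Md$, so $d\notin M$. Minimality of $p$ gives $a\in\acl_\sigma(Md)$. Hence, for large $m$, the set
$$D=\acl(M,\sigma^id:-m\leq i<m)$$
contains $a,\sigma a,\dots,\sigma^{n-1}a$. Since $\sigma^ia$ and $\sigma^{i+n}a$ are interalgebraic over $M\sigma^i(d)$, the set $D$ contains $\sigma^ia$ for all $-m\leq i<m+n$. These are $2m+n$ independent elements, while $D$ has $U$-rank at most $2m$ over $M$. This contradiction proves (b).

\smallskip
Conversely, suppose $a$ satisfies (a) or (b), and let $N\supseteq M$ be any model with $a\notin N$. No $\sigma^ia$ lies in $N$. So the $\sigma^ia$ are independent over $N$, by Lemma~\ref{trivial}(ii) in case (a) and by pairwise orthogonality in case (b). Hence $a\ind^\sigma_MN$. This shows that $\tp_\sigma(a/M)$ is minimal, and taking $N=M$ shows that it is infinite-dimensional. In case (a) it is trivial, by (1) and Lemma~\ref{trivial}(i).

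In case (b), let $N\supseteq M$ be a model and let $a_1,a_2\in G\setminus N$. Choose an $L$-isomorphism $h:\acl(Na_1)\to\acl(Na_2)$ over $N$ with $h(a_1)=a_2$. By independence and stationarity in $\ccm$, the union of the maps
$$\sigma^ih\sigma^{-i}:\acl(N\sigma^ia_1)\to\acl(N\sigma^ia_2),\qquad i\in\ZZ,$$
is $L$-elementary, and it commutes with $\sigma$. By repeated use of Proposition~\ref{split}, the definable closures of its domain and range are $\acl_\sigma(Na_1)$ and $\acl_\sigma(Na_2)$. So $\tp_\sigma(a_1/N)=\tp_\sigma(a_2/N)$ by (2). Thus $G$ has only one nonalgebraic type over each such $N$, and so it is strongly minimal in $\ccma$. The generic type of a strongly minimal group is nontrivial.
\end{proof}

Case (a) is illustrated by \cite[Example~6.7]{BHM}. A group as in (b) cannot be defined over the standard model, on which $\sigma$ is the identity. That families of tori over a compact base give new strongly minimal groups in $\ccm$ was shown by Aschenbrenner, Moosa and Scanlon~\cite{AMS}. We use their idea, with a twistor family, and check the orthogonality we need directly.

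\begin{example}\label{twistor}
There is an infinite-dimensional strongly minimal group definable in $\ccma$.
\end{example}

\begin{proof}
Take a two-dimensional complex torus with no nonzero integral class of type $(1,1)$. Write it as $\mathbb H/\Lambda$, where $\mathbb H$ is the quaternions and the complex structure is left multiplication by $i$. Every unit imaginary quaternion $t$ defines in the same way a complex torus $T_t$ on $\mathbb H/\Lambda$. These $t$ form a sphere $\PP(\CC)$, and the $T_t$ are the fibres of the twistor space $\mathcal T\to\PP(\CC)$; see \cite[\S3]{HKLR}. The compact manifold $\mathcal T$ is the quotient of the vector bundle $\mathcal O(1)\oplus\mathcal O(1)$ by a lattice of holomorphic sections, so fibrewise addition is holomorphic. For $b\in K\setminus\CC$, let $G_b$ be the fibre of $\mathcal T(\A')$ over $b$. It is an irreducible two-dimensional definable group.

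A nonzero class $\alpha\in H^2(\mathbb H/\Lambda,\ZZ)$ has type $(1,1)$ on $T_t$ exactly when its product with the holomorphic $2$-form of $T_t$ vanishes. This is an analytic condition on $t$ that fails at $t=i$, so it holds for only finitely many $t$. A curve in a torus has a nonzero integral $(1,1)$-class, so only countably many $T_t$ contain a curve. A one-dimensional closed subset of $G_b$ would specialise to a curve in $T_t$ for all but finitely many $t$. Hence $G_b$ is strongly minimal. It is locally modular, because a minimal type nonorthogonal to $\PP$ has dimension one.

Let $b,b'\in K$ be algebraically independent over $\CC$. If $G_b$ and $G_{b'}$ were nonorthogonal, some definable subgroup of their product would project onto both factors with finite kernels. Specialising, $T_t$ and $T_{t'}$ would be isogenous for all $(t,t')$ in a nonempty Zariski open subset of $\PP(\CC)^2$. But an isogeny $T_t\to T_{t'}$ is given by an element of the countable group $\mathrm{GL}(\Lambda\otimes\mathbb Q)$ that conjugates the first complex structure to the second. So each $t$ admits only countably many $t'$, a contradiction.

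Now take $b$ transformally transcendental over $\CC$, and take $M$ containing $b$. Then $G_b$ is orthogonal to $\sigma^n(G_b)=G_{\sigma^nb}$ for all $n>0$, and case (b) of Theorem~\ref{classify} applies.
\end{proof}

\end{document}
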